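\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark} \newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cV}{{\mathscr V}}
\newcommand{\cY}{{\mathscr Y}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\cvir}{c_{\mathrm{vir}}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\title[A short proof of the Segre class formula for CSM classes]{A short proof of the Segre class formula for the Chern-Schwartz-MacPherson class of an embeddable scheme}
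\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi has expressed the Chern-Schwartz-MacPherson class of any closed subscheme of a nonsingular variety through the Segre class of an auxiliary scheme in a projective bundle. The existing proofs quote the case of hypersurfaces, which rests on the graph construction or on the theory of characteristic cycles. We give a short proof, hypersurface case included, over any algebraically closed field of characteristic~$0$.

The main step shows that the class of the Jacobian blow-up of a hypersurface is the push-forward of a top Chern class defined by a log resolution. It consists of one residue computation and one dimension count.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{}
The purpose of this note is to give a short and complete proof of Aluffi's formula \cite[Theorem~2.5]{Alu19} for the {\em Chern-Schwartz-MacPherson\/} (CSM) class of a closed subscheme of a nonsingular variety. We begin with some context. Readers who know the formula can go straight to~\S\ref{s:proof}.

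\subsection{}
In characteristic $0$, MacPherson's theorem (\cite{Mac74}, \cite{Ken90}) extends the total Chern class of a nonsingular variety to a class $\csm(X)$ for singular $X$, compatibly with proper push-forward. This compatibility determines the class, but gives no direct way to compute it from equations for $X$. Segre classes can be computed from equations, and Aluffi's formula obtains $\csm(X)$, as a class in a nonsingular ambient variety, from a single Segre class.

\subsection{}\label{ss:known}
The proof in \cite{Alu19} has two parts. The first replaces the equations $f_0=\cdots=f_r=0$ of $X$ with the {\em Cayley hypersurface\/} $\sum y_if_i=0$ in a projective bundle, following Callejas-Bedregal, Morgado, and Seade (\cite{CBMS}). The second quotes the formula for hypersurfaces, \cite[Theorem~I.4]{Alu99a}.

The difficulty lies in the second part. In \cite{Alu99a} the hypersurface formula is checked for normal crossing divisors and then followed through each blow-up of a resolution, by means of MacPherson's graph construction. (For the related note \cite{Alu99b}, see~\S\ref{ss:compa}.) Parusi\'nski and Pragacz (\cite{PP01}) gave a much shorter derivation over~$\Cbb$. It takes as input Sabbah's description of CSM classes by characteristic cycles (\cite{Sab85}) and the computation of the characteristic cycle of a hypersurface (see \cite{BMM94}).

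Two recent papers return to the subject, both over $\Cbb$. Callejas-Bedregal, Caraballo, Morgado, and Seade (\cite{CBCMS26}) obtain a counterpart of the formula in terms of Milnor fibers. Aluffi (\cite{Alu26}) reproves the formula by means of vanishing cycles, and refines it to an identity in the Chow group of $X$. Both papers rely on \cite{PP01} for the hypersurface case.

The proof given here does not assume the hypersurface case, and it uses no characteristic cycles, vanishing cycles, graph construction, or induction on blow-ups. Its inputs are the defining properties of CSM classes, the existence of log resolutions, and textbook facts; they are stated in~\S\ref{ss:prel}.

\subsection{}
The formula is most concrete in projective space. Let $\iota:X\hookrightarrow\Pbb^n$ be cut out by forms $F_0,\dots,F_r$ of the same degree $d$. Let $\cY\subseteq\Pbb^n\times\Pbb^r$ be cut out by the $F_i$ and by the forms $\sum_i y_i\,\partial F_i/\partial x_j$, $0\le j\le n$. Write $H$, $h$ for the hyperplane classes of the two factors and $\pi$ for the first projection.

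\begin{theorem}[Aluffi]\label{thm:proj}
If $r\ge n$, then
\[
\iota_*\csm(X)=\pi_*\left(\frac{(1+H)^{n+1}(1+h)^{r+1}}{1+dH+h}
\Big(s(\cY,\Pbb^n\times\Pbb^r)^\vee\otimes\cO(dH+h)\Big)\right).
\]
\end{theorem}

The operations ${}^\vee$ and $\otimes$ are defined in \S\ref{ss:main}. We will prove the general statement, Theorem~\ref{thm:main}, in which the ambient nonsingular variety, the vector bundle, and the section defining $X$ are all arbitrary.

\subsection{}
Here is the idea. Let $f=0$ be a hypersurface in a nonsingular variety of dimension $m$. The forms $\omega+\lambda\,df/f$, with $\omega$ regular, are parametrized by a vector bundle $P$ with coordinates $(\omega,\lambda)$. Away from the hypersurface, the equation
\[
\omega+\lambda\,df/f=0
\]
cuts out a subvariety of $\Pbb(P)$ whose closure is the blow-up of the Jacobian ideal. This blow-up computes the Segre class. On a log resolution the same equation makes sense everywhere, as the vanishing of a logarithmic form, and the corresponding top Chern class computes the CSM class.

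The equation acquires new solutions over the hypersurface. For these, taking a residue gives $\lambda=0$, and generic smoothness then shows that $\omega$ is a conormal vector. So the new solutions sweep out a locus of dimension less than $m$ in $\Pbb(P)$, and they contribute nothing.

\subsection{}
In \S\ref{s:stat} we list the facts we use and state the theorem. The proof occupies \S\S\ref{ss:div}--\ref{ss:end}, and \S\ref{ss:compa} describes the earlier ideas on which it draws. In \S\ref{s:indep} we record a by-product: a direct proof that the formula depends only on the support of~$X$. As in \cite{Alu19}, all identities are in the Chow group of the ambient variety; we do not reprove the refinement obtained in \cite{Alu26}.

\section{Statement}\label{s:stat}

\subsection{Preliminaries}\label{ss:prel}
The ground field is algebraically closed of characteristic~$0$. Varieties are irreducible, points are closed, and $\Pbb(G)$ is the bundle of lines in $G$. Besides the basic calculus of Chern classes (\cite[Chapter~3]{Ful84}), we use the following facts.

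\smallskip
(A) {\em CSM classes\/} (\cite{Mac74}, \cite{Ken90}). There are homomorphisms $\csm$ from groups of constructible functions to Chow groups, commuting with proper push-forward, such that $\csm(\one_M)=c(TM)\cap[M]$ for $M$ nonsingular. Here the push-forward of functions is given by $(g_*\one_S)(y)=\chi(S\cap g^{-1}(y))$. One sets $\csm(X)=\csm(\one_X)$.

\smallskip
(B) {\em Log resolutions\/} (\cite{Hir64}, \cite[Chapter~3]{Kol07}). Let $Z\subsetneq M$ be a closed subscheme of a nonsingular variety. There is a proper birational morphism $p:W\to M$, with $W$ nonsingular, which is an isomorphism over $M\smallsetminus Z$ and such that $p^{-1}(Z)$ is a Cartier divisor with simple normal crossing support $D=\bigcup D_i$. The residue sequence
$0\to\Omega_W\to\Omega_W(\log D)\to\bigoplus\cO_{D_i}\to0$ gives
\begin{equation}\label{eq:log}
c\big(\Omega_W(\log D)^\vee\big)=\frac{c(TW)}{\prod_i(1+D_i)}\,.
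\end{equation}

(C) {\em Generic smoothness\/} (\cite[Lemma~III.10.5]{Har77}). A dominant morphism of varieties has surjective differential at a general point of its source.

\smallskip
(D) {\em Top Chern classes\/} (\cite[Proposition~14.1]{Ful84}). If $\sigma$ is a section of a rank $m$ bundle $G$ on a variety $N$, then $c_m(G)\cap[N]$ is the image of a class in $A_{\dim N-m}(Z(\sigma))$. On any open set where $\sigma$ is a regular section, this class restricts to the fundamental class of the zero scheme $Z(\sigma)$.

\smallskip
(E) {\em Segre classes\/} (\cite[Corollary~4.2.2]{Ful84}). If $b$ is the blow-up of a variety $M$ along $Y\subsetneq M$, with exceptional divisor $\widetilde Y$, then $s(Y,M)=\sum_{i\ge1}(-1)^{i-1}b_*(\widetilde Y^i)$. Also, $s(M,M)=[M]$.

\subsection{The scheme $\cY$}\label{ss:Y}
Let $V$ be a nonsingular variety, $E$ a vector bundle of rank $r+1$ on $V$, and $\iota:X\hookrightarrow V$ the zero scheme of a section $s$ of $E$. Put $\cV=\Pbb(E^\vee)$, with projection $\pi:\cV\to V$. The section and the differential give maps
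\[
E^\vee|_X\longrightarrow\cI_X/\cI_X^2\longrightarrow\Omega_V|_X\,,
\]
and hence a map $\cO(-1)\to\pi^*\Omega_V$ over $\pi^{-1}(X)$. Its zero scheme is denoted by $\cY$. If $s=(f_0,\dots,f_r)$ in a local frame, and $(y_0:\dots:y_r)$ are the corresponding fiber coordinates, then the ideal of $\cY$ in $\cV$ is generated by
\begin{equation}\label{eq:Y}
f_0,\dots,f_r\quad\text{and the coefficients of}\quad y_0\,df_0+\dots+y_r\,df_r\,.
\end{equation}

\subsection{The main theorem}\label{ss:main}
Segre classes will be viewed in the Chow group of the ambient variety. If $\alpha^{(i)}$ is the part of codimension $i$ of a class $\alpha$ in that group, and $L$ is a line bundle, then following \cite{Alu94} we write
\[
\alpha^\vee=\sum_i(-1)^i\alpha^{(i)},\qquad
\alpha\otimes L=\sum_i c(L)^{-i}\cap\alpha^{(i)}.
\]

\begin{theorem}[{Aluffi, \cite[Theorem~2.5]{Alu19}}]\label{thm:main}
For all $V$, $E$, $s$ as in \S\ref{ss:Y}, the following holds in $A_*V$:
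\begin{multline}\label{eq:main}
\iota_*\csm(X)-\frac{c(TV)}{c(E)}\,\ctop(E)\cap[V]\\
=c(TV)\cap\pi_*\left(\frac{c(\pi^*E^\vee\otimes\cO(1))}{c(\cO(1))}\cap
\big(s(\cY,\cV)^\vee\otimes\cO(1)\big)\right).
\end{multline}
\end{theorem}

We denote the right-hand side of \eqref{eq:main} by $R(E,s)$.

\begin{corol}[{\cite[Corollary~2.6]{Alu19}}]\label{cor:main}
If $r\ge\dim V$, then $R(E,s)=\iota_*\csm(X)$. If $s$ is a regular section, then $R(E,s)=\iota_*(\csm(X)-\cvir(X))$, where $\cvir(X)=c(TV)c(E)^{-1}\cap[X]$; up to sign, this is the Milnor class of $X$.
\end{corol}

\begin{proof}
The class $\ctop(E)\cap[V]$ is $0$ in the first case and $\iota_*[X]$ in the second.
\end{proof}

\begin{example}
For $V=\Pbb^n$ and $E=\cO(d)^{\oplus(r+1)}$ we have $\cV=\Pbb^n\times\Pbb^r$, $c_1(\cO(1))=dH+h$, and $c(\pi^*E^\vee\otimes\cO(1))=(1+h)^{r+1}$. By Euler's relation, \eqref{eq:Y} defines the scheme $\cY$ of the introduction. So Theorem~\ref{thm:proj} follows from Corollary~\ref{cor:main}.
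\qede\end{example}

\section{Proof}\label{s:proof}

\subsection{}
After a push-forward formula for projective bundles (\S\ref{ss:div}), we embed the Jacobian blow-up of a hypersurface in a projective bundle (\S\ref{ss:blow}) and compute its class there (\S\ref{ss:key}). The theorem follows in \S\ref{ss:end}. We work in the Chow rings of nonsingular varieties, write $1$ for the fundamental class, and omit evident pull-backs.

\subsection{A push-forward formula}\label{ss:div}

\begin{lemma}\label{lem:div}
Let $F$ and $G$ be vector bundles of ranks $e$ and $e+1$ on a nonsingular variety. Let $q$ be the projection from $\Pbb(G)$, and $\zeta=c_1(\cO(1))$. Then
\[
\textup{(a)}\ \ q_*\,\frac{c_e(F\otimes\cO(1))}{1+\zeta}=\frac{c(F^\vee)}{c(G^\vee)}\,,
\qquad
\textup{(b)}\ \ q_*\,\frac{c(G\otimes\cO(1))}{1+\zeta}=1-\frac{\ctop(G^\vee)}{c(G^\vee)}\,.
\]
\end{lemma}

\begin{proof}
We have $q_*\zeta^j=0$ for $j<e$, while $q_*\zeta^{e+i}$ is the term of degree $i$ in $c(G)^{-1}$ (\cite[\S\S3.1--3.2]{Ful84}). Let $g(t)=at^{e+1}+(\text{lower terms})$ be a polynomial over the Chow ring of the base. Writing $g(t)=(1+t)(at^e+\cdots)+g(-1)$, we get
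\[
q_*\,\frac{g(\zeta)}{1+\zeta}=a+\frac{(-1)^e\,g(-1)}{c(G^\vee)}\,.
\]
For (a) take $g(t)=\sum_i c_i(F)\,t^{e-i}$, with $a=0$. For (b) take $g(t)=\sum_i c_i(G)(1+t)^{e+1-i}$, with $a=1$.
\end{proof}

\subsection{The Jacobian blow-up}\label{ss:blow}
Let $M$ be a nonsingular variety of dimension~$m$ and $f$ a nonzero section of a line bundle $L$ on $M$. Let $Z$ be the zero scheme of $f$, and $U=M\smallsetminus Z$. In local formulas we trivialize $L$ and treat $f$ as a function. The {\em Jacobian subscheme\/} $Y\subseteq M$ is defined by $f$ and the coefficients of $df$.

Let $P$ be the sheaf of pairs $(\eta,\lambda)$, where $\eta$ is a rational $1$-form and $\lambda$ is a regular function, such that
\[
\omega:=\eta-\lambda\,\frac{df}f\quad\text{is regular.}
\]
This condition is independent of the trivialization, since $du/u$ is regular for a unit~$u$. The coordinates $(\omega,\lambda)$ identify $P$ locally with $\Omega_M\oplus\cO_M$. Thus $P$ is a vector bundle of rank $m+1$, and there is an exact sequence
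\[
0\longrightarrow\Omega_M\longrightarrow P\overset{\lambda}\longrightarrow\cO_M\longrightarrow0\,.
\]
In particular $c(P^\vee)=c(TM)$. Let $q:\Pbb(P)\to M$ be the projection and $\zeta=c_1(\cO_P(1))$.

Consider the map $L^\vee\to P$ sending $v$ to the pair $(\eta,\lambda)=(0,v(f))$. In the coordinates $(\omega,\lambda)$ it sends the local generator to $(-df,f)$, so its dual is a surjection $P^\vee\to\cI_Y\otimes L$. This embeds the blow-up of $M$ along $Y$,
\[
\Gamma=\Proj\bigoplus_{j\ge0}\cI_Y^j\otimes L^{\otimes j}\ \subseteq\ \Proj\Sym P^\vee=\Pbb(P)\,,
\]
in such a way that $\zeta$ restricts to $c_1(L)-\widetilde Y$, with $\widetilde Y$ the exceptional divisor. Over $U$, the variety $\Gamma$ is the locus $\eta=0$. By (E),
\begin{equation}\label{eq:segre}
q_*\,\frac{[\Gamma]}{1+\zeta}
=\sum_{i\ge0}\frac{q_*(\widetilde Y^i\cap[\Gamma])}{c(L)^{i+1}}
=\frac{1-s(Y,M)^\vee\otimes L}{c(L)}\,.
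\end{equation}

\subsection{The blow-up as a top Chern class}\label{ss:key}
Let $p:W\to M$ and $D=\bigcup D_i$ be a log resolution of $Z$, as in (B). Put $F=\Omega_W(\log D)$ and $D_I=\bigcap_{i\in I}D_i$, and form the fiber square
\[
\xymatrix{
\Pbb(p^*P)\ar[r]^-{p'}\ar[d]_{q'} & \Pbb(P)\ar[d]^q\\
W\ar[r]^-p & M\,.
}
\]

\begin{lemma}\label{lem:key}
In $A_m\Pbb(P)$ we have $\;p'_*\,c_m(F\otimes\cO_P(1))=[\Gamma]$.
\end{lemma}

\begin{proof}
At a point $w\in W$ choose local parameters $z_1,\dots,z_m$ such that the components of $D$ through $w$ are $z_1=0,\dots,z_j=0$. Then $f\circ p=u\,z_1^{a_1}\cdots z_j^{a_j}$, with $u$ a unit and all $a_i>0$. For a local section $(\eta,\lambda)$ of $P$,
\begin{equation}\label{eq:eta}
p^*\eta=p^*\omega+\lambda\,\frac{du}u+\lambda\sum_{i=1}^j a_i\,\frac{dz_i}{z_i}
\end{equation}
is a section of $F$. So $(\eta,\lambda)\mapsto p^*\eta$ defines a map of bundles $p^*P\to F$. Its restriction to the tautological line is a section $\sigma$ of $F\otimes\cO_P(1)$ on the $2m$-dimensional variety $\Pbb(p^*P)$.

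Over $U$, the pair $(\eta,\lambda)$ identifies $P$ with $\Omega_U\oplus\cO_U$, and our map is the first projection. Hence over $U$ the section $\sigma$ vanishes exactly, and transversally, along the locus $\eta=0$. Let $\Gamma'$ be the closure of this locus in $\Pbb(p^*P)$. By (D),
\[
c_m(F\otimes\cO_P(1))=[\Gamma']+\sum_C n_C\,[C]\,,
\]
where the $C$ are $m$-dimensional subvarieties of $Z(\sigma)$ lying over $D$. Since $p'$ maps $\Gamma'$ birationally onto $\Gamma$, it suffices to prove that $\dim p'(C)<m$ for each such $C$.

{\em The residue.} Let $c=(w,[\omega:\lambda])$ be a point of $Z(\sigma)$ with $w\in D$, so that $\omega$ is now a covector at $x=p(w)$ and $\lambda$ is a scalar. Let $I=\{i\mid w\in D_i\}$. Expand \eqref{eq:eta} in the frame
\[
dz_1/z_1,\ \dots,\ dz_j/z_j,\ dz_{j+1},\ \dots,\ dz_m
\]
of $F$; all the coefficients vanish at $c$. Regular forms contribute only multiples of $z_1$ to the first coefficient, so its value is $a_1\lambda$. As the characteristic is $0$, we get $\lambda=0$. The vanishing of the last $m-j$ coefficients then says that
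\begin{equation}\label{eq:conormal}
\omega\ \text{ vanishes on }\ dp(T_wD_I)\,.
\end{equation}

{\em The dimension count.} Let $S\subseteq Z$ be the image of $C$ in $M$, and let $c$ be a general point of $C$. The set $I$ is the same for all general $c$, so $C$ maps into $D_I$. By (C), $x$ is a nonsingular point of $S$ and the image of $T_cC\to T_xM$ is $T_xS$. This map factors through $T_wD_I$, so $\omega$ vanishes on $T_xS$ by \eqref{eq:conormal}. Thus $p'$ sends a dense open subset of $C$ into the projectivized conormal bundle of the nonsingular part of $S$, inside $\{\lambda=0\}=\Pbb(\Omega_M)$. That bundle has dimension
\[
\dim S+(m-\dim S-1)=m-1\,.\qedhere
\]
\end{proof}

\begin{example}
The extra zeros of $\sigma$ do occur. Let $Z\subseteq\Abb^m$, $m\ge2$, be the cone over a nonsingular projective hypersurface, and let $p$ be the blow-up of the vertex. The pull-back of any regular form vanishes, as a section of $F$, along the exceptional $\Pbb^{m-1}$. So $Z(\sigma)$ contains $\Pbb^{m-1}\times\Pbb(T_0^*\Abb^m)$, of dimension $2m-2$. The map $p'$ contracts it onto the second factor.
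\qede\end{example}

\begin{prop}\label{prop:log}
With notation as above,
\[
p_*\,c(F^\vee)=\frac{c(TM)}{c(L)}\,\big(1-s(Y,M)^\vee\otimes L\big)\,.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:key}, Lemma~\ref{lem:div}(a) with $G=p^*P$, and the projection formula,
\[
q_*\,\frac{[\Gamma]}{1+\zeta}
=p_*\,q'_*\,\frac{c_m(F\otimes\cO_P(1))}{1+\zeta}
=\frac{p_*\,c(F^\vee)}{c(TM)}\,.
\]
Now compare with \eqref{eq:segre}.
\end{proof}

\subsection{}\label{ss:end}
CSM classes enter only in this last step.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the notation of \S\S\ref{ss:blow}--\ref{ss:key}. We have $\one_{W\smallsetminus D}=\sum_I(-1)^{|I|}\one_{D_I}$, where $D_\emptyset=W$ and each $D_I$ is nonsingular. By (A), adjunction, and \eqref{eq:log},
\[
\csm(\one_{W\smallsetminus D})=c(TW)\prod_i\left(1-\frac{D_i}{1+D_i}\right)=c(F^\vee)\,.
\]
Since $p_*\one_{W\smallsetminus D}=\one_U$, Proposition~\ref{prop:log} gives
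\begin{equation}\label{eq:hyp}
\csm(\one_U)=\frac{c(TM)}{c(L)}\,\big(1-s(Y,M)^\vee\otimes L\big)\,.
\end{equation}
This also holds for $f=0$: then $U=\emptyset$ and $Y=M$, and both sides vanish.

Now take $M=\cV$ and $L=\cO(1)$, and let $f$ be the image of $s$ under $\pi^*E\to\cO(1)$. Locally $f=\sum y_if_i$. In the chart $y_0=1$ (the others are alike),
\[
f=f_0+\sum_{i\ge1}y_if_i\,,\qquad
df=\sum_{i\ge0}y_i\,df_i+\sum_{i\ge1}f_i\,dy_i\,.
\]
So $f$ and the coefficients of $df$ generate the ideal \eqref{eq:Y}; that is, $Y=\cY$.

We push \eqref{eq:hyp} forward to $V$. The fiber of $U$ is empty over a point of $X$, and over any other point it is the complement of a hyperplane in $\Pbb^r$, of Euler characteristic~$1$. Hence $\pi_*\one_U=\one_V-\one_X$, and the left-hand side pushes forward to
\begin{equation}\label{eq:left}
c(TV)-\iota_*\csm(X)\,.
\end{equation}
On the right-hand side, $c(T\cV)=c(TV)\,c(E^\vee\otimes\cO(1))$ by the Euler sequence. Lemma~\ref{lem:div}(b) with $G=E^\vee$ therefore gives
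\begin{multline}\label{eq:right}
\pi_*\left(\frac{c(T\cV)}{c(\cO(1))}\big(1-s(\cY,\cV)^\vee\otimes\cO(1)\big)\right)\\
=c(TV)-\frac{c(TV)}{c(E)}\,\ctop(E)-R(E,s)\,.
\end{multline}
The equality of \eqref{eq:left} and \eqref{eq:right} is \eqref{eq:main}.
\end{proof}

\subsection{}\label{ss:compa}
Several ingredients of this proof come from earlier work. The Cayley hypersurface was brought into the subject in \cite{CBMS}. Its use in \S\ref{ss:end} follows \cite{Alu19}, except that we push forward the complement of the hypersurface; the equality $Y=\cY$ and Lemma~\ref{lem:div}(b) are Lemmas~3.1 and~3.2 of that paper, reproved here. The bundle $P$ is a twist of the bundle of principal parts of $L$, and the embedding of the blow-up in its projectivization appears in \cite{Alu99a} and \cite{PP01}.

The identity $\csm(\one_U)=p_*c(F^\vee)$ is due to Aluffi (\cite{Alu99b}); see also Goresky and Pardon (\cite{GP02}). The note \cite{Alu99b} already applies it to hypersurfaces, so the plan of comparing the Jacobian blow-up with logarithmic forms on a resolution is Aluffi's. As we recall it, the comparison there goes through the graph construction.

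Our contribution is to make this comparison by Lemma~\ref{lem:key}. The closest precedent we know is Liao's work \cite{Lia12} on free divisors with Jacobian ideal of linear type. There a blow-up is realized in a projective bundle with normal bundle given by logarithmic forms; no resolution is taken, and the hypotheses rule out extra zeros. The dimension count that disposes of these zeros for us is the standard one underlying the push-forward of Lagrangian cycles (\cite{Sab85}, \cite{Ken90}). Finally, the forms $\omega+\lambda\,df/f$ are those of Ginzburg's description of the characteristic cycle of an open embedding (\cite[Theorem~3.2]{Gin86}), which is related to logarithmic cotangent bundles in \cite{MRWW22} and \cite{LZ25}. None of the results mentioned in this subsection is assumed above.

\section{Independence of the choices}\label{s:indep}

\subsection{}
By Theorem~\ref{thm:main}, the class
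\[
\gamma(E,s):=\frac{c(TV)}{c(E)}\,\ctop(E)+R(E,s)\ \in A_*V
\]
depends only on the support of $X$. The introduction of \cite{Alu19} raises the question of a more direct proof of this fact. Proposition~\ref{prop:log} and \eqref{eq:right} do not involve CSM classes, and they yield a proof which does not use MacPherson's theorem.

\begin{prop}\label{prop:indep}
Assume $s\ne0$, and let $\nu:V'\to V$ be a log resolution of $X$, with $\Delta=\nu^{-1}(X)$ supported on $D'$. Then
\[
\gamma(E,s)=c(TV)-\nu_*\,c\big(\Omega_{V'}(\log D')^\vee\big)\,.
\]
\end{prop}

\begin{proof}[Proof, without using \textup{(A)}]
Dividing $\nu^*s$ by the equation of $\Delta$ gives a nowhere vanishing section $s'$ of $E'=\nu^*E\otimes\cO(-\Delta)$. In particular $\ctop(E')=0$. Let
\[
W=\cV\times_VV'=\Pbb(E'^\vee)\,,
\]
and let $\cO'(1)$ be the dual tautological bundle of $\Pbb(E'^\vee)$. The preimage in $W$ of the Cayley hypersurface is supported on the union $D$ of the preimage of $D'$ and of the bundle of hyperplanes defined by $s'$. The latter is smooth over $V'$ and has class $c_1(\cO'(1))$. So $W\to\cV$ is a log resolution of the Cayley hypersurface, and by \eqref{eq:log} and the Euler sequence,
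\[
c\big(\Omega_W(\log D)^\vee\big)
=c\big(\Omega_{V'}(\log D')^\vee\big)\cdot\frac{c(E'^\vee\otimes\cO'(1))}{c(\cO'(1))}\,.
\]
By Lemma~\ref{lem:div}(b) the last factor pushes forward to $1$ on $V'$. Hence this class pushes forward to $\nu_*c(\Omega_{V'}(\log D')^\vee)$ on $V$. Pushing it forward through $\cV$ instead gives $c(TV)-\gamma(E,s)$, by Proposition~\ref{prop:log} and \eqref{eq:right}.
\end{proof}

\subsection{}
Suppose that nonzero sections $s_1$, $s_2$ of bundles $E_1$, $E_2$ have zero schemes with the same support. A log resolution of the product of their ideals is a log resolution of each, with the same $D'$. Proposition~\ref{prop:indep} then gives $\gamma(E_1,s_1)=\gamma(E_2,s_2)$. In the remaining case $s=0$, equation \eqref{eq:right} gives $\gamma(E,0)=c(TV)$ for every~$E$.

\end{document}
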